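\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ln}{\mathcal{L}_{\nu}}
\newcommand{\un}{u_{\nu}}
\newcommand{\xin}{\xi_{\nu}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf A short proof of renormalization and energy conservation for axisymmetric fluid flows}\\[2em]
\small
{\bf Abstract:} We give a short proof of the results of Nobili and Seis on the inviscid limit of axisymmetric flows without swirl with relative vorticity in $L^1\cap L^p$, $p>1$. Renormalization and strong convergence of the relative vorticity follow from one application of the $L^1$ contraction principle. For nonnegative vorticity of finite impulse, two inequalities at fixed time then give conservation of the kinetic energy. The argument needs no dual problem and no estimate of the pressure, and it removes the restriction $p\ge 3/2$ from the energy theorem.
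\end{flushleft}

\tableofcontents

\section{Introduction}

An incompressible flow that is axisymmetric and has no swirl is determined by one scalar function, its relative vorticity. A smooth ideal flow transports this scalar and keeps its kinetic energy. When the relative vorticity only lies in a Lebesgue space, both properties become questionable. Nobili and Seis \cite{NS} showed that the first one holds for vanishing viscosity limits, and that the second one does under additional hypotheses on the data. The purpose of this paper is to prove their results by simpler means.

Both results have planar predecessors. Crippa and Spirito \cite{CS} used duality to prove that inviscid limits with vorticity in $L^p$, $p>1$, are renormalized in the sense of DiPerna and Lions \cite{DL}; the case $p=1$ is treated in \cite{CNSS}. Strong convergence of the vorticity was obtained later in \cite{CCS,NSW}, and the linear problem is studied in \cite{BCC}. Energy conservation for inviscid limits on the two-dimensional torus with $p>1$ is due to Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy \cite{CLNS}.

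Let us describe the model. We consider the equations
\begin{equation}\label{NSE}
\partial_t u+u\cdot\nabla u+\nabla P=\nu\Delta u,\qquad \nabla\cdot u=0
\end{equation}
in $\R^3$, on a time interval $[0,T]$ of arbitrary finite length. These are the Navier--Stokes equations if $\nu>0$ and the Euler equations if $\nu=0$.

\begin{definition}\label{D1}
A divergence-free field $u\in C([0,T];L^2_{\loc}(\R^3)^3)$ is a \emph{distributional solution} of \eqref{NSE} with datum $u_0$ if
\[
\int_0^T\!\!\int_{\R^3}\big(u\cdot(\partial_tF+\nu\Delta F)+u\otimes u:\nabla F\big)\,dxdt+\int_{\R^3}u_0\cdot F(0)\,dx=0
\]
for all divergence-free $F\in C_c^\infty([0,T)\times\R^3)^3$.
\end{definition}

In cylindrical coordinates $(r,\vartheta,z)$, our velocity fields have the form $u=u^re_r+u^ze_z$, with components that do not depend on $\vartheta$. Then $\nabla\times u=\omega e_\vartheta$ with $\omega=\partial_zu^r-\partial_ru^z$, and the relative vorticity is $\xi=\omega/r$. We identify axisymmetric functions on $\R^3$ with functions on the half-plane $\HH=\{(r,z):r>0\}$, so that $dx=2\pi r\,d(r,z)$. As in \cite{NS}, the velocity is recovered from the Biot--Savart law
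\begin{equation}\label{BS}
u(x)=\K\xi(x):=\frac1{4\pi}\int_{\R^3}\omega(y)\,e_\vartheta(y)\times\frac{x-y}{|x-y|^3}\,dy,\qquad \omega=r\xi .
\end{equation}
For $\nu=0$, the curl of \eqref{NSE} formally reduces to
\begin{equation}\label{transport}
\partial_t\xi+u\cdot\nabla\xi=0 .
\end{equation}
Since $u\xi$ need not be locally integrable, this equation is understood as follows.

\begin{definition}\label{D2}
Let $u\in L^1((0,T);L^1_{\loc}(\R^3)^3)$ be divergence-free. A function $\xi\in L^\infty((0,T);L^1(\R^3))$ is a \emph{renormalized solution} of \eqref{transport} with datum $\xi_0$ if
\[
\int_0^T\!\!\int_{\R^3}\beta(\xi)(\partial_tf+u\cdot\nabla f)\,dxdt+\int_{\R^3}\beta(\xi_0)f(0)\,dx=0
\]
for all $f\in C_c^\infty([0,T)\times\R^3)$ and all bounded $\beta\in C^1(\R)$ that vanish near zero.
\end{definition}

The definition in \cite{NS} only asks for this identity when $f\in C_c^\infty([0,T)\times\HH)$.

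Throughout, we fix $p\in(1,\infty)$ and an axisymmetric initial datum with
\begin{equation}\label{data}
\xi_0\in L^1\cap L^p(\R^3),\qquad u_0=\K\xi_0 .
\end{equation}
The energy of $u_0$ may be infinite. We work with the same viscous solutions as \cite{NS}. Since $\omega_0=r\xi_0\in L^1(\HH)$, the theorem of Gallay and \v{S}ver\'ak \cite[Theorem 1.1]{GS} provides for each $\nu>0$ a unique global mild solution with
\begin{equation}\label{class}
\omega_\nu=r\xin\in C([0,\infty);L^1(\HH))\cap C((0,\infty);L^\infty(\HH)).
\end{equation}
In particular, $\xin\in C([0,T];L^1(\R^3))$. The velocity $\un=\K\xin$ is bounded on $[s,T]\times\R^3$ for each $s>0$ \cite[Proposition 2.3]{GS}, and by parabolic regularity it is a smooth solution of \eqref{NSE} for $t>0$. Then $\xin$ is smooth as well, because $x_1\xin=(\nabla\times\un)_2$ is a smooth function that vanishes on $\{x_1=0\}$. It satisfies
\begin{equation}\label{viscous}
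\Ln\xin=0,\qquad\text{where}\quad \Ln:=\partial_t+\un\cdot\nabla-\nu\Big(\Delta+\frac2r\partial_r\Big).
\end{equation}
We take only these qualitative facts from the viscous theory. Every bound that is uniform in $\nu$ will be proved below.

The following three theorems contain Theorems 1, 2 and 3 of \cite{NS}. The first one produces the inviscid limit.

\begin{theorem}[Compactness]\label{T1}
Assume \eqref{data}. Every sequence of viscosities tending to zero has a subsequence $\{\nu_k\}$ such that
\begin{align*}
u_{\nu_k}&\to u\quad\text{strongly in }C([0,T];L^2_{\loc}(\R^3)^3),\\
\xi_{\nu_k}&\to\xi\quad\text{weakly-$\star$ in }L^\infty((0,T);L^p(\R^3)).
\end{align*}
The limits satisfy $\xi\in L^\infty((0,T);L^1\cap L^p(\R^3))$, $\nabla u\in L^\infty((0,T);L^p_{\loc}(\R^3)^{3\times3})$, $u=\K\xi$ and $\nabla\times u=r\xi e_\vartheta$. The field $u$ is a distributional solution of the Euler equations with datum $u_0$.
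\end{theorem}

Existence of weak solutions in this class goes back to \cite{JWY,JLN}. The second theorem identifies $\xi$.

\begin{theorem}[Renormalization]\label{T2}
Let $u$ and $\xi$ be as in Theorem \ref{T1}, and let $X_t$ be the regular Lagrangian flow of $u$ in $\R^3$. Then $\xi(t)=\xi_0\circ X_t^{-1}$, the function $\xi$ is a renormalized solution of \eqref{transport} with datum $\xi_0$, and
\[
\|\xi(t)\|_{L^p(\R^3)}=\|\xi_0\|_{L^p(\R^3)}\qquad\text{for all }t\in[0,T].
\]
Moreover, $\xi_{\nu_k}\to\xi$ strongly in $C([0,T];L^1\cap L^p(\R^3))$.
\end{theorem}

The proof of renormalization in \cite{NS} follows \cite{CS}. It solves a backward advection-diffusion problem, passes to the limit in that problem, and applies the duality formula of \cite{DL}. Strong convergence is due to Brkic and Wiedemann \cite{BW}, who consider compactly supported data and allow for forcing. They start from the result of \cite{NS} and add a convergence analysis of linear problems with bounded data. We obtain both conclusions at once, with no auxiliary viscous problem. We subtract a smoothed version of $\xi_0\circ X_t^{-1}$ from $\xin$ and estimate the difference by the $L^1$ contraction principle for $\Ln$. The combination of smoothing and $L^1$ contraction is familiar from Kuznetsov's method for conservation laws \cite{Kuz}.

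The third theorem concerns the energy.

\begin{theorem}[Energy conservation]\label{T3}
In the setting of Theorem \ref{T1}, with any $p>1$, suppose that
\begin{equation}\label{impulse}
\omega_0\ge0\qquad\text{and}\qquad\int_{\HH}\omega_0\,r^2\,d(r,z)<\infty .
\end{equation}
Then $u_0\in L^2(\R^3)^3$, $u_{\nu_k}\to u$ strongly in $C([0,T];L^2(\R^3)^3)$, and
\[
\|u(t)\|_{L^2(\R^3)}=\|u_0\|_{L^2(\R^3)}\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

In \cite{NS}, conservation of energy is stated for $p\ge3/2$ and the proof is given for $p>3/2$. That proof has three parts, and we replace each of them.
\begin{itemize}
\item Loss of energy at infinity is excluded there by a localized energy balance and estimates of the pressure. Here, convergence in $L^2(\R^3)$ follows from Theorem \ref{T2} and a bound for $\K$ (Lemma \ref{L-energy}).
\item The dissipation is controlled there by an $L^p$--$L^\infty$ smoothing estimate, obtained by Nash iteration. Here, we cut $\xin$ at one level and use the dissipation term of the $L^p$ estimate (Lemma \ref{L-enstrophy}). The exponent $3/2$ does not appear.
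\item The viscous energy equality is derived there from Muckenhoupt theory and weighted Sobolev and interpolation inequalities. Here, it is only needed for positive times, where $\un$ is bounded, since Lemma \ref{L-energy} also gives continuity at $t=0$.
\end{itemize}

The closest later work is that of Bae, Chen and Kim \cite{BCK}. They already use stability of the Biot--Savart law under an impulse bound to pass from strong convergence of the relative vorticity to convergence in $L^2(\R^3)$, and they obtain energy conserving Euler solutions under \eqref{impulse} for every $p>1$. For $p\ge4/3$ they need neither a sign nor a moment. Their Theorem A concerns regular approximate Euler flows whose forces tend to zero in $L^1((0,T);L^2)$. To apply it to the inviscid limit one would need this property for $\nu\Delta\un$, and we make no use of it.

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and integrals without a domain are taken over $\R^3$. The operators $\nabla$ and $\Delta$ are the Cartesian ones, and $B_R$ is the ball of radius $R$ about the origin. We assume $\nu\le1$, and constants implied by $\lesssim$ never depend on $\nu$. We fix cut-offs $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. They satisfy
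\begin{equation}\label{cutoff}
|\nabla\chi_R|\lesssim R^{-1},\qquad|\Delta\chi_R|+r^{-1}|\partial_r\chi_R|\lesssim R^{-2}.
\end{equation}

Section \ref{S-transport} contains what we need on linear transport, Section \ref{S-velocity} the bounds for $\K$, and Section \ref{S-viscous} the viscous estimates. The three theorems are proved in Sections \ref{S-T1}, \ref{S-T2} and \ref{S-T3}.

\section{Linear transport by Sobolev vector fields}\label{S-transport}

In this section, $u$ is a given divergence-free field such that
\begin{equation}\label{field}
u\in C([0,T];L^1_{\loc})\cap L^1((0,T);W^{1,1}_{\loc}),\qquad |u(t,x)|\le|x|\,h(t,x)+M,
\end{equation}
for some nonnegative $h\in L^1((0,T)\times\R^3)$ and some constant $M$. Then $|u|/(1+|x|)\le h+M$, which is the growth condition of DiPerna and Lions. We quote two of their results, see \cite[Theorems II.1 and II.3, Section III]{DL} and the survey \cite{AC}.

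\begin{theorem}[\cite{DL}]\label{T-DL}
(i) The field $u$ has a unique regular Lagrangian flow $X_t$. The maps $X_t$ preserve Lebesgue measure and are invertible up to null sets. If $\theta_0\in L^1\cap L^\infty(\R^3)$, then $\theta(t)=\theta_0\circ X_t^{-1}$ belongs to $C([0,T];L^1(\R^3))$ and is a distributional solution of $\partial_t\theta+u\cdot\nabla\theta=0$ with datum $\theta_0$.

(ii) For such $\theta$ and a standard mollifier $\eta_\eps$ on $\R^3$,
\[
(\partial_t+u\cdot\nabla)(\theta*\eta_\eps)\to0\quad\text{in }L^1((0,T);L^1_{\loc}(\R^3))\quad\text{as }\eps\to0 .
\]
\end{theorem}

Part (ii) is the commutator lemma for bounded solutions. It implies that any integrable function carried by the flow is close to a regular function that almost solves the equation.

\begin{lemma}\label{L-approx}
Let $\theta_0\in L^1(\R^3)$, $\theta(t)=\theta_0\circ X_t^{-1}$ and $\delta>0$. There is a compactly supported $\rho\in C^1([0,T]\times\R^3)$, with $\nabla^2\rho$ continuous, such that
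\[
\sup_{t\in[0,T]}\|\rho(t)-\theta(t)\|_1+\int_0^T\|\partial_t\rho+u\cdot\nabla\rho\|_1\,dt\le\delta .
\]
\end{lemma}

\begin{proof}
Composition with $X_t^{-1}$ is an isometry of $L^1$, so we may assume by density that $\theta_0$ is bounded. Set $\theta_\eps=\theta*\eta_\eps$ and $\rho=\chi_R\theta_\eps$. This function has the stated regularity, because $\partial_t\theta_\eps=-\nabla\cdot((u\theta)*\eta_\eps)$ and $u\theta\in C([0,T];L^1_{\loc})$. Since $\theta([0,T])$ is compact in $L^1$, we have $\sup_t\|\rho(t)-\theta(t)\|_1\to0$ as $R\to\infty$ and $\eps\to0$. Furthermore,
\[
\partial_t\rho+u\cdot\nabla\rho=\chi_R(\partial_t+u\cdot\nabla)\theta_\eps+\theta_\eps\,u\cdot\nabla\chi_R ,
\]
and \eqref{cutoff} and \eqref{field} give, uniformly in $\eps$,
\[
\int_0^T\|\theta_\eps\,u\cdot\nabla\chi_R\|_1\,dt\lesssim\|\theta_0\|_\infty\int_0^T\!\!\int_{|x|>R}h\,dxdt+\frac{MT}R\|\theta_0\|_1 .
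\]
We first choose $R$ large and then, by Theorem \ref{T-DL}(ii), $\eps$ small.
\end{proof}

\section{Bounds for the Biot--Savart operator}\label{S-velocity}

Time plays no role in this section. Let $x$ and $y$ have the half-plane coordinates $(r,z)$ and $(\bar r,\bar z)$, let $\vartheta$ be the difference of their angles, and set
\[
d_\pm=\big((r\pm\bar r)^2+(z-\bar z)^2\big)^{1/2},\qquad\text{so that}\quad d_+\ge\max\{r,\bar r,d_-\}.
\]
We have $|x-y|^2=a-b\cos\vartheta$ with $a\pm b=d_\pm^2$, and therefore
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{|x-y|^2}=\frac1{\sqrt{a^2-b^2}}=\frac1{d_-d_+}.
\end{equation}
For axisymmetric $\xi$ and $\omega=r\xi$, it follows that
\begin{equation}\label{kernel}
|\K\xi(x)|\le\frac1{4\pi}\int\frac{|\omega(y)|}{|x-y|^2}\,dy
=\frac12\int_{\HH}\frac{\bar r\,|\omega|}{d_-d_+}\,d(\bar r,\bar z)
\le\int_{\HH}\frac{|\omega|}{d_-}\,d(\bar r,\bar z).
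\end{equation}
The resulting comparison with the planar kernel is known from \cite[Section 2]{GS}. We first draw the local consequences.

\begin{lemma}\label{L-local}
Let $\xi\in L^1\cap L^p(\R^3)$ be axisymmetric and $u=\K\xi$.
\begin{enumerate}
\item[(i)] There is $h\ge0$ with $\|h\|_1\lesssim\|\xi\|_1$ and $|u|\le rh+\|\xi\|_1$.
\item[(ii)] We have $\nabla\cdot u=0$, $\nabla\times u=r\xi e_\vartheta$ and, for every $R>0$,
\[
\|u\|_{L^{2p}(B_R)}+\|\nabla u\|_{L^p(B_R)}\le C(p,R)\,(\|\xi\|_1+\|\xi\|_p).
\]
\item[(iii)] If axisymmetric functions $\xi_n$ are bounded in $L^1$ and converge to $\xi$ weakly in $L^p$, then $\K\xi_n\to u$ strongly in $L^2_{\loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $rh$ be the part of the last integral in \eqref{kernel} where $d_-<1$. The remaining part is at most $\|\omega\|_{L^1(\HH)}\le\|\xi\|_1$. The function $rh$ is the planar convolution of $|\omega|$ with a kernel that is supported in the unit disc and lies in $L^q(\R^2)$ for $1\le q<2$. Young's inequality with $q=1$ gives $\|h\|_1=2\pi\|rh\|_{L^1(\HH)}\lesssim\|\xi\|_1$, which is (i). With $q=2p/(2p-1)$ it gives the $L^{2p}$ bound in (ii), because
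\[
\int_{\HH\cap\{r<R+1\}}|\omega|^p\,d(r,z)\le(R+1)^{p-1}\|\xi\|_p^p .
\]

Now let $S\ge2R$. If $|x|<R$ and $|y|\ge S$, then $|x-y|\ge|y|/2$ and $|\omega(y)|\le|y||\xi(y)|$. Hence \eqref{BS} yields
\begin{equation}\label{tail}
|\K(1_{B_S^c}\xi)|+S\,|\nabla\K(1_{B_S^c}\xi)|\lesssim S^{-1}\|\xi\|_1\qquad\text{in }B_R .
\end{equation}
The Calder\'on--Zygmund inequality gives $\|\nabla\K(1_{B_S}\xi)\|_p\lesssim S\|\xi\|_p$, and the choice $S=2R$ proves the gradient bound. The formulas for the divergence and the curl are classical for $\K(1_{B_S}\xi)$, since $1_{B_S}r\xi e_\vartheta$ is divergence-free with compact support. By \eqref{tail}, they persist as $S\to\infty$.

By (ii), the linear map $\xi\mapsto\K(1_{B_S}\xi)$ is bounded from the axisymmetric functions in $L^p$ to $W^{1,p}\cap L^{2p}(B_R)$. This space embeds compactly into $L^2(B_R)$, by Rellich's theorem and because $2p>2$. Thus $\K(1_{B_S}\xi_n)\to\K(1_{B_S}\xi)$ in $L^2(B_R)$ for every $S$, and (iii) follows from \eqref{tail}.
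\end{proof}

The same kernel bound controls the total energy. Inequality \eqref{HLS} below is a special case of \cite[Proposition 2.4]{GS}; compare also \cite{BCK}.

\begin{lemma}\label{L-energy}
There are $\alpha,\gamma>0$, depending only on $p$, such that for all axisymmetric $\xi\in L^1\cap L^p(\R^3)$,
\[
\|\K\xi\|_2\lesssim\|r^2\xi\|_1^{\alpha}\,\|\xi\|_p^{1/4}\,\|\xi\|_1^{\gamma}.
\]
\end{lemma}

\begin{proof}
Set
\[
\sigma=\frac{p-1}{2p}\in\Big(0,\frac12\Big),\qquad \frac1q=1-\frac\sigma2,\qquad \alpha=\frac{1+3\sigma}4,\qquad\gamma=\frac{2-3\sigma}4 .
\]
Since $d_+\ge r^{1/2}\,\bar r^{1/2-\sigma}d_-^{\sigma}$, we obtain from \eqref{kernel} that
\[
r^{1/2}|\K\xi|\le\int_{\HH}\frac{\bar r^{1/2+\sigma}|\omega|}{d_-^{1+\sigma}}\,d(\bar r,\bar z).
\]
The planar Hardy--Littlewood--Sobolev inequality now gives
\begin{equation}\label{HLS}
\|\K\xi\|_2\lesssim\|r^{1/2+\sigma}\omega\|_{L^q(\HH)}=(2\pi)^{-1/q}\|r^{2\alpha}\xi\|_q .
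\end{equation}
We conclude with H\"older's inequality, as $r^{2\alpha}|\xi|=(r^2|\xi|)^\alpha|\xi|^{1/4}|\xi|^\gamma$ and $\frac1q=\alpha+\frac1{4p}+\gamma$.
\end{proof}

\section{A priori estimates for the viscous flow}\label{S-viscous}

The singular term in $\Ln$ has a favorable sign, an observation that goes back to \cite{UY}. Call a function \emph{admissible} if it belongs to $C([0,T];L^1(\R^3))$ and if, for $t>0$, it is continuous together with one time derivative and two space derivatives. No symmetry is required. For admissible $b\ge0$ and $0\le\phi\in C_c^\infty(\R^3)$, integration by parts in $r$ shows that
\[
\int\frac2r\,\partial_r(b\phi)\,dx=-4\pi\int_\R(b\phi)(0,0,z)\,dz\le0 .
\]
Consequently, for $t>0$,
\begin{equation}\label{tested}
\frac d{dt}\int b\phi\,dx\le\int\phi\,\Ln b\,dx+\int b\Big(\un\cdot\nabla\phi+\nu\Delta\phi-\frac{2\nu}r\partial_r\phi\Big)dx .
\end{equation}
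Both lemmas of this section follow from this inequality. The first one collects the standard $L^1$ and $L^p$ estimates. We use the abbreviation
\[
D(\xi)=\int_{\{\xi\ne0\}}|\xi|^{p-2}|\nabla\xi|^2\,dx .
\]

\begin{lemma}\label{L-contraction}
If $w$ is admissible and $\Ln w\in L^1((0,T)\times\R^3)$, then
\begin{equation}\label{L1}
\sup_{t\in[0,T]}\|w(t)\|_1\le\|w(0)\|_1+\int_0^T\|\Ln w\|_1\,dt .
\end{equation}
Moreover, for all $t\in[0,T]$,
\begin{equation}\label{Lp}
\|\xin(t)\|_1\le\|\xi_0\|_1,\qquad\|\xin(t)\|_p^p+p(p-1)\,\nu\int_0^tD(\xin)\,d\tau\le\|\xi_0\|_p^p ,
\end{equation}
and $\xi_0\ge0$ implies $\xin\ge0$.
\end{lemma}

\begin{proof}
Let $\beta\in C^2(\R)$ be convex and Lipschitz with $\beta(0)=\beta'(0)=0$. Then $b=\beta(w)$ is nonnegative and admissible, and $\Ln b=\beta'(w)\Ln w-\nu\beta''(w)|\nabla w|^2$. We take $\phi=\chi_R$ in \eqref{tested} and integrate over $(s,t)$, where $s>0$. Since $\un$ is bounded on this interval, the last term disappears as $R\to\infty$ by \eqref{cutoff}. Letting $s\to0$ afterwards, we find
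\[
\int\beta(w(t))\,dx+\nu\int_0^t\!\!\int\beta''(w)|\nabla w|^2\,dxd\tau\le\int\beta(w(0))\,dx+\sup|\beta'|\int_0^t\|\Ln w\|_1\,d\tau .
\]
The choice $\beta(v)=\sqrt{v^2+\eps^2}-\eps$ gives \eqref{L1} as $\eps\to0$, and with it the first bound in \eqref{Lp}. For the second bound, take $w=\xin$, let $\beta''$ increase to $p(p-1)|v|^{p-2}$ through nonnegative functions in $C_c(\R\setminus\{0\})$, and use monotone convergence. Using functions in $C_c((-\infty,0))$ instead, we get $\|(\xin(t))_-\|_p\le\|(\xi_0)_-\|_p$, which proves the last claim.
\end{proof}

Under \eqref{impulse}, the impulse is known to be conserved, because of an antisymmetry of the Biot--Savart kernel \cite[Lemma 6.4]{GS}. An upper bound is enough for us. We include its proof, which is a symmetrization of the kind used in \cite{Delort}.

\begin{lemma}\label{L-impulse}
Under \eqref{impulse}, we have $\|r^2\xin(t)\|_1\le\|r^2\xi_0\|_1+t\|\xi_0\|_1^2<\infty$.
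\end{lemma}

\begin{proof}
Let $\psi(r)=r^2/(1+\eps r^2)$. Then $\psi'=rm$ with $m(r)=2(1+\eps r^2)^{-2}$, and
\[
\Delta\psi-\frac2r\partial_r\psi=rm'\in[-8,0].
\]
We apply \eqref{tested} to $b=\xin\ge0$ and $\phi=\chi_R\psi$ and let $R\to\infty$. As $\psi$ and $\psi'$ are bounded, this gives
\[
\int\psi\,\xin(t)\,dx\le\int\psi\,\xin(s)\,dx+\int_s^tJ\,d\tau,\qquad J=\int m\,r\un^r\,\xin\,dx,
\]
for $0<s<t$. By \eqref{BS},
\[
r\un^r(x)=\int A(x,y)\,\xin(y)\,dy,\qquad A(x,y)=\frac{(x_1y_1+x_2y_2)(x_3-y_3)}{4\pi|x-y|^3}.
\]
The resulting double integral for $J$ converges absolutely at positive times, by \eqref{class}, \eqref{kernel} and the boundedness of $rm$. Since $A(y,x)=-A(x,y)$,
\[
J=\frac12\iint\big(m(r)-m(\bar r)\big)A(x,y)\,\xin(x)\xin(y)\,dxdy .
\]
The bound $|m'|\le8/r$ and formula \eqref{mean} give
\[
|m(r)-m(\bar r)|\le\frac{8|r-\bar r|}{\min\{r,\bar r\}},\qquad
\frac1{2\pi}\int_0^{2\pi}|A|\,d\vartheta\le\frac{r\bar r}{4\pi d_-d_+}\le\frac{\min\{r,\bar r\}}{4\pi|r-\bar r|}.
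\]
Hence $|J|\le\|\xin\|_1^2\le\|\xi_0\|_1^2$. It remains to let $s\to0$ and then $\eps\to0$.
\end{proof}

\section{Passage to the limit. Proof of Theorem \ref{T1}}\label{S-T1}

We apply the Arzel\`a--Ascoli theorem to the relative vorticity and transfer the convergence to the velocity by Lemma \ref{L-local}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\X$ be the set of axisymmetric functions $\zeta$ with $\|\zeta\|_1\le\|\xi_0\|_1$ and $\|\zeta\|_p\le\|\xi_0\|_p$. It is bounded, closed and convex in $L^p$, hence weakly compact. We metrize its weak topology by means of countably many test functions $\phi\in C_c^\infty(\HH)$. By \eqref{Lp}, $\xin(t)\in\X$ for all $t$.

For such a $\phi$, the field $F=\nabla\times(r^{-1}\phi\,e_\vartheta)$ is smooth, compactly supported and divergence-free, and $\int\xin\phi\,dx=\int\un\cdot F\,dx$. Therefore
\[
\frac d{dt}\int\xin\phi\,dx=\int\big(\un\otimes\un:\nabla F+\nu\,\un\cdot\Delta F\big)\,dx\qquad\text{for }t>0.
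\]
By Lemma \ref{L-local}(ii), the right-hand side is bounded uniformly in $t$ and $\nu$. The maps $\xin:[0,T]\to\X$ are thus equicontinuous, and a subsequence satisfies
\begin{equation}\label{CX}
\xi_{\nu_k}\to\xi\quad\text{in }C([0,T];\X).
\end{equation}
By dominated convergence, this implies weak-$\star$ convergence in $L^\infty((0,T);L^p)$.

For each $R$, the map $\K:\X\to L^2(B_R)^3$ is continuous by Lemma \ref{L-local}(iii), and hence uniformly continuous. It follows that $u_{\nu_k}\to u:=\K\xi$ in $C([0,T];L^2_{\loc})$. This suffices to pass to the limit in each term of Definition \ref{D1}. The remaining properties of $u$ are given by Lemma \ref{L-local}(ii).
\end{proof}

\section{Transport of the relative vorticity. Proof of Theorem \ref{T2}}\label{S-T2}

We now insert the function from Lemma \ref{L-approx} into the contraction estimate \eqref{L1}.

\begin{proof}[Proof of Theorem \ref{T2}]
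The field $u$ satisfies \eqref{field}, by Theorem \ref{T1} and Lemma \ref{L-local}(i). Set $\theta(t)=\xi_0\circ X_t^{-1}$, fix $\delta>0$, and take $\rho$ from Lemma \ref{L-approx}. The function $\rho-\xin$ is admissible, and by \eqref{viscous},
\[
\Ln(\rho-\xin)=(\partial_t\rho+u\cdot\nabla\rho)+(\un-u)\cdot\nabla\rho-\nu\Big(\Delta\rho+\frac2r\partial_r\rho\Big).
\]
The last two terms tend to zero in $L^1((0,T)\times\R^3)$ along $\nu=\nu_k$. Indeed, $\rho$ is fixed and compactly supported, $u_{\nu_k}\to u$ in $C([0,T];L^2_{\loc})$, and $1/r$ is locally integrable in $\R^3$. Thus \eqref{L1} yields
\[
\limsup_{k\to\infty}\,\sup_t\|\rho(t)-\xi_{\nu_k}(t)\|_1\le\|\rho(0)-\xi_0\|_1+\int_0^T\|\partial_t\rho+u\cdot\nabla\rho\|_1\,dt\le\delta .
\]
Since $\sup_t\|\rho(t)-\theta(t)\|_1\le\delta$ and $\delta$ is arbitrary, $\xi_{\nu_k}\to\theta$ in $C([0,T];L^1)$. In particular, $\xi=\theta$.

The flow preserves measure, so $\|\xi(t)\|_p=\|\xi_0\|_p$. If $\beta$ is as in Definition \ref{D2}, then $\beta(\xi_0)\in L^1\cap L^\infty$ and $\beta(\xi(t))=\beta(\xi_0)\circ X_t^{-1}$. By Theorem \ref{T-DL}(i), $\beta(\xi)$ is a distributional solution, which means that $\xi$ is renormalized.

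Finally, let $t_k\to t$ in $[0,T]$. By \eqref{CX}, both $\xi_{\nu_k}(t_k)$ and $\xi(t_k)$ converge to $\xi(t)$ weakly in $L^p$, and their norms do not exceed $\|\xi_0\|_p=\|\xi(t)\|_p$. By uniform convexity, both converge strongly. This proves the convergence in $C([0,T];L^p)$.
\end{proof}

\section{Kinetic energy. Proof of Theorem \ref{T3}}\label{S-T3}

It remains to control the viscous loss of energy. As in the planar argument of \cite{CLNS}, we estimate the enstrophy by the gradient of the vorticity. To do so, we apply Gagliardo's proof \cite{Gag} of the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ to the part of $\xi$ above a level $\lambda$.

\begin{lemma}\label{L-enstrophy}
Let $\xi\in C^1\cap L^1(\R^3)$ be axisymmetric and nonnegative. For every $\lambda>0$,
\[
\|r\xi\|_2^2\le2\lambda\|r^2\xi\|_1+\lambda^{1-p}\|r\xi\|_1\,D(\xi).
\]
\end{lemma}

\begin{proof}
Let $g=(\xi-\lambda)_+$. Since $\xi^2\le2\lambda\xi+g^2$, we only have to estimate $\|rg\|_2^2$. The function $g$ is locally Lipschitz. Being integrable, it has lower limit zero at infinity along almost every horizontal and vertical line in $\HH$. Hence, for almost every $(r,z)$,
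\[
r^{3/2}g(r,z)\le\int_0^\infty\bar r^{3/2}|\nabla g(\bar r,z)|\,d\bar r,\qquad
r^{3/2}g(r,z)\le\int_\R r^{3/2}|\nabla g(r,\bar z)|\,d\bar z .
\]
For the first bound we integrated over $\bar r>r$ and used that the weight is increasing. We multiply the two bounds, integrate over $\HH$, and apply the Cauchy--Schwarz inequality:
\[
\|rg\|_2^2\le\frac1{2\pi}\Big(\int_{\{\xi>\lambda\}}r^{1/2}|\nabla\xi|\,dx\Big)^2\le D(\xi)\int_{\{\xi>\lambda\}}r\,\xi^{2-p}\,dx\le\lambda^{1-p}\|r\xi\|_1\,D(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this proof, constants may depend on $p$, $T$ and $\xi_0$.

\emph{Step 1. Convergence in $L^2$.} By \eqref{Lp} and Lemma \ref{L-impulse},
\begin{equation}\label{bounds}
\|(1+r^2)\xin(t)\|_1+\|\xin(t)\|_p\lesssim1\qquad\text{for all }t\in[0,T].
\end{equation}
By Theorem \ref{T2} and Fatou's lemma, $\xi(t)$ obeys the same bound. Lemma \ref{L-energy} shows that $u_0$, $\un(t)$ and $u(t)$ lie in $L^2$. Applied to differences, it gives
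\[
\|\un(t)-\un(s)\|_2\lesssim\|\xin(t)-\xin(s)\|_1^\gamma,\qquad\|\un(t)-u(t)\|_2\lesssim\|\xin(t)-\xi(t)\|_1^\gamma .
\]
Thus $\un\in C([0,T];L^2)$, and $u_{\nu_k}\to u$ in $C([0,T];L^2)$ by Theorem \ref{T2}.

\emph{Step 2. The dissipation vanishes.} As $\un(t)\in L^2$ is divergence-free, Plancherel's theorem gives $\|\nabla\un\|_2=\|\nabla\times\un\|_2=\|r\xin\|_2$. We combine Lemma \ref{L-enstrophy} with \eqref{bounds} and \eqref{Lp} and choose $\lambda=\nu^{-1/p}$. This yields
\begin{equation}\label{dissipation}
\nu\int_0^T\|\nabla\un\|_2^2\,dt\lesssim\nu\lambda+\lambda^{1-p}\,\nu\int_0^TD(\xin)\,dt\lesssim\nu\lambda+\lambda^{1-p}=2\nu^{1-1/p}.
\end{equation}

\emph{Step 3. Energy balance.} Let $V$ be the space of divergence-free fields in $H^1(\R^3)^3$, in which the smooth compactly supported ones are dense. On $(s,T)$ with $s>0$, the field $\un$ is bounded, and it belongs to $L^2((s,T);V)$ by Steps 1 and 2. Hence $\un\otimes\un$ is square integrable there, and \eqref{NSE} gives $\partial_t\un\in L^2((s,T);V')$. For functions with this regularity, $\frac d{dt}\|\un\|_2^2=2\langle\partial_t\un,\un\rangle$, see \cite[Chapter III, Lemma 1.2]{Temam}. The nonlinear term contributes $\int\un\cdot\nabla|\un|^2\,dx$, which is zero because $|\un|^2\in H^1$ at almost every time. Therefore
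\[
\|\un(t)\|_2^2+2\nu\int_s^t\|\nabla\un\|_2^2\,d\tau=\|\un(s)\|_2^2\qquad\text{for }0<s\le t\le T.
\]
Since $\un\in C([0,T];L^2)$, the identity extends to $s=0$. We take $s=0$ and $\nu=\nu_k\to0$. By Step 1 and \eqref{dissipation}, we obtain $\|u(t)\|_2=\|u_0\|_2$.
\end{proof}

\end{document}
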